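\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathbb{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\pp}{\mathbin{\hat{\times}}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{Cartesian Homotopy Theory of Non-singular Simplicial Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fjellbo lifted the standard model structure on simplicial sets along the double subdivision $Sd^2$ to the category $nsSet$ of non-singular simplicial sets. We show that, with a different functor in place of $Sd^2$, all the conclusions of that theorem remain true and the lifted model structure is moreover \textbf{cartesian}. We also give an explicit, finitely generated cartesian model structure on $nsSet$, whose cells are the powers of an interval with five vertices. Both structures are proper, have the usual weak equivalences and are Quillen equivalent to simplicial sets. No cartesian model structure with these weak equivalences can be obtained from an iterated Kan subdivision, satisfy the monoid axiom, or make all finite objects cofibrant.
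\end{abstract}

\section{Introduction}

We study the adjunctions
\begin{equation}\label{eq:main}
\begin{gathered}
\xymatrix@C=3.5em{
sSet \ar@<.7ex>[r]^Q & sSet \ar@<.7ex>[l]^E \ar@<.7ex>[r]^D \ar@<.7ex>[d]^G & nsSet \ar@<.7ex>[l]^U \\
& cSet \ar@<.7ex>[u]^F
}
\end{gathered}
\end{equation}
between simplicial sets, non-singular simplicial sets and cubical sets. A simplicial set is \textbf{non-singular} when the vertices of each non-degenerate simplex are distinct. The functor $U$ is the full inclusion, and its left adjoint $D$ is the desingularization of Waldhausen, Jahren and Rognes \cite[Rem.~2.2.12]{WJR13}. The pairs $(Q,E)$ and $(F,G)$ are constructed below. Throughout, a \textbf{weak equivalence} in $sSet$ or $nsSet$ is a weak homotopy equivalence, and $sSet$ carries Quillen's model structure.

Fjellbo \cite[Thm.~1.2]{Fj20} proved that $nsSet$ has a proper, cofibrantly generated model structure whose weak equivalences and fibrations are created by $Ex^2U$, and that $(DSd^2,Ex^2U)$ is a Quillen equivalence. Fjellbo and Rognes \cite{FR20} proved that $nsSet$ is cartesian closed. One would like these two structures to be compatible, as they are in $sSet$.

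\begin{definition}
The \textbf{pushout product} of $i:A\to B$ and $j:X\to Y$ is the map
\[i\pp j:(B\times X)\sqcup_{A\times X}(A\times Y)\to B\times Y.\]
A model structure on a cartesian closed category is \textbf{cartesian} if the terminal object is cofibrant and the pushout product of two cofibrations is a cofibration, which is trivial as soon as one of the two is.
\end{definition}

\noindent Fjellbo's model structure is not cartesian, as we shall see. Nor is the closest precedent encouraging: Pavlov \cite{Pa22} showed that no model structure on small categories with Thomason's weak equivalences is cartesian. Nevertheless, we prove the following.

\begin{theorem}\label{thm:main}
There is an adjunction $Q:sSet\rightleftarrows sSet:E$, with a natural weak equivalence $Q\to Sd$, for which the following holds. The category $nsSet$ has a proper, cofibrantly generated, \emph{cartesian} model structure in which $f$ is a weak equivalence (resp.\ fibration) exactly when $EU(f)$ is one. Its weak equivalences are the weak homotopy equivalences, and
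\[DQ:sSet\rightleftarrows nsSet:EU\]
is a weak monoidal Quillen equivalence.
\end{theorem}

\noindent Here \emph{weak monoidal} \cite{SS03} amounts to saying that $DQ\Delta[0]=\Delta[0]$ and that $DQ(K\times L)\to DQK\times DQL$ is always a weak equivalence. One consequence of the theorem is that the exponential $Z^X$, for $X$ cofibrant and $Z$ fibrant, is a fibrant non-singular model of the space of maps $|X|\to|Z|$.

The functor $Q$ comes from a small object argument. If we start from cubical sets instead, then everything can be made finite and explicit. Let $\I$ be the simplicial set with vertices $0,1,a,b,c$ that is generated by the simplices
\[abc,\quad bca,\quad cab,\quad acb,\quad 0a,\quad 1c.\]
Thus a simplex of $\I$ is a non-empty word obtained from one of these six by deleting letters and doubling letters. Put $\partial\I=\{0,1\}$. Let $b_n:\partial\I^n\to\I^n$ be the $n$-fold pushout product of $\partial\I\to\I$, with $b_0:\emptyset\to\Delta[0]$, and let
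\[\B=\{b_n\mid n\geq0\},\qquad \Op=\{(\{e\}\to\I)\pp b_n\mid e\in\{0,1\},\ n\geq0\}.\]
Let $F:cSet\to sSet$ be the colimit-preserving monoidal functor that sends the $n$-cube to $\I^n$, and let $G$ be its right adjoint.

\begin{theorem}\label{thm:finite}
The category $nsSet$ has a proper cartesian model structure whose weak equivalences are the weak homotopy equivalences, with $\B$ as generating cofibrations and $\Op$ as generating trivial cofibrations. A map $f$ is a fibration exactly when $GU(f)$ is a fibration of cubical sets, and $(DF,GU)$ is a strong monoidal Quillen equivalence.
\end{theorem}

\noindent The change of cofibrations is unavoidable, and two further properties of $sSet$ cannot be had together with the pushout product axiom.

\begin{theorem}\label{thm:sharp}
Consider any cartesian model structure on $nsSet$ whose weak equivalences are the weak homotopy equivalences.
\begin{enumerate}
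\item For no $k\geq0$ is $DSd^k$ a left Quillen functor. In particular, Fjellbo's model structure is not cartesian.
\item At least one of the horns $\Lambda^0[2]$ and $\Lambda^2[2]$ is not cofibrant.
\item The monoid axiom fails.
\end{enumerate}
\end{theorem}

\noindent We do not know whether the simplicial sets $Q\Delta[n]$ in Theorem~\ref{thm:main} can be chosen finite.

Section~\ref{sec:pre} collects the results that we quote, and Section~\ref{sec:strategy} explains the role of $\I$. Sections~\ref{sec:collapse} to~\ref{sec:tame} show that desingularization does no homotopical harm when a cell $\I^n$ is attached. This is the core of the paper. We construct $Q$ in Section~\ref{sec:Q} and prove the three theorems in Sections~\ref{sec:lifting}, \ref{sec:finite} and~\ref{sec:sharp}.

\section{Pre-existing results}\label{sec:pre}

\subsection{Non-singular simplicial sets}

We write $x_0,\dots,x_m$ for the vertices of an $m$-simplex $x$. By the Eilenberg--Zilber lemma, a simplicial set is non-singular if and only if each simplex with a repeated vertex is degenerate. In that case
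\begin{equation}\label{eq:ns}
x_k=x_l \text{ with } k<l\quad\Longrightarrow\quad x_k=x_{k+1}=\dots=x_l\ \text{ and }\ d_kx=d_{k+1}x=\dots=d_lx.
\end{equation}
Non-singularity passes to simplicial subsets, products, joins and filtered colimits. In particular, every object of $nsSet$ is small. Other colimits in $nsSet$ are obtained by applying $D$ to the colimit in $sSet$. The symbol $B\sqcup_AC$ will always mean a pushout in $sSet$, and $\eta:X\to DX$ is the unit. We omit $U$ where no confusion can arise.

The category $nsSet$ is cartesian closed, with the same exponentials as $sSet$, and $D$ preserves finite products \cite[Thm.~1.1, Prop.~1.4]{FR20}. Hence $D$ preserves pushout products.

\subsection{Model structures}

For a set $\mathcal K$ of maps, a \textbf{$\mathcal K$-injective} map is one with the right lifting property against $\mathcal K$, and a \textbf{$\mathcal K$-cofibration} is a retract of a relative $\mathcal K$-cell complex. We use three standard results, for a bicomplete category $\mathcal C$ in which all objects are small.
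\begin{itemize}
\item \emph{Lifting} \cite[Thm.~11.3.2]{Hi03}. Let $L:sSet\rightleftarrows\mathcal C:R$ be an adjunction. Suppose that $R$ takes relative cell complexes on the maps $L(\Lambda^k[n]\to\Delta[n])$ to weak equivalences. Then $R$ creates the weak equivalences and fibrations of a model structure on $\mathcal C$, generated by the images of the boundary and horn inclusions.
\item \emph{Recognition} \cite[Thm.~2.1.19]{Ho99}. Let $W$ be a class of maps that is closed under retracts and two-out-of-three. Suppose that the relative $\mathcal J$-cell complexes are $\mathcal K$-cofibrations in $W$, and that the $\mathcal K$-injective maps are exactly the $\mathcal J$-injective maps in $W$. Then $\mathcal K$ and $\mathcal J$ generate a model structure with weak equivalences $W$.
\item \emph{Generators} \cite[Lem.~4.2.4]{Ho99}. If $\mathcal C$ is cartesian closed and pushout products of members of $\mathcal K$ are $\mathcal K$-cofibrations, then the $\mathcal K$-cofibrations are closed under pushout products.
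\end{itemize}
In $sSet$ we freely use the gluing lemma, the stability of weak equivalences under filtered colimits, and the fact that a levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite{GJ99}.

\subsection{Cubical sets and sharp maps}

The results of this subsection are needed only for Theorem~\ref{thm:finite}. Cubical sets are presheaves on the category $\square$ of cubes generated by faces and projections. By Cisinski \cite[\S8.4, in particular Thm.~8.4.38]{Ci06}, they form a proper monoidal model category. The weak equivalences are detected by the nerve of the category of elements. The cofibrations are the monomorphisms and are generated by the boundary inclusions, and the trivial cofibrations are generated by the open box inclusions. The triangulation $T:cSet\to sSet$, given by $\square^n\mapsto\Delta[1]^n$, is a left Quillen equivalence.

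A map $p:X\to Y$ of simplicial sets is \textbf{sharp} if every pullback square along $p$ is homotopy cartesian. By Rezk \cite[Prop.~2.7, Thm.~4.1]{Re98}, it suffices that $\Delta[m]\times_YX\to\Delta[n]\times_YX$ be a weak equivalence for all $\Delta[m]\to\Delta[n]\to Y$.

\section{Strategy to establish the model structures}\label{sec:strategy}

The model structures of Thomason \cite{Th80} on categories, Raptis \cite{Ra10} on posets, Fjellbo \cite{Fj20} on $nsSet$, and Wei \cite{We25} and Minichiello \cite{Mi25} on simplicial complexes all rest on the double subdivision. Its purpose is to give the boundary of a simplex a neighborhood that retracts onto it, so that cells can be attached without disturbing the homotopy type. We follow these authors in comparing pushouts with those in $sSet$, but we need cells that are closed under pushout products.

The difficulty is that the boundary of a product of cells can contain a circle with a cone in the interior and no cone in the boundary. If an attaching map crushes that circle, then desingularization flattens the cone and destroys a homology class. Lemma~\ref{lem:circle} gives an instance. Our remedy is an interval whose interior must be crushed entirely or not at all. This is achieved by directed cycles, which are allowed in $nsSet$.

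Let $\Gamma\subset\I$ be generated by the four triangles. We call $0$ and $1$ the \textbf{endpoints}.

\begin{lemma}\label{lem:interval}
The simplicial set $\I$ is finite and non-singular, and has the following properties.
\begin{enumerate}
\item It is contractible.
\item No non-degenerate edge ends at an endpoint, and no vertex receives edges from both endpoints.
\item Every ordered pair of vertices of $\Gamma$ is an edge. A map from $\Gamma$ to a non-singular simplicial set that identifies two distinct vertices identifies all three.
\end{enumerate}
\end{lemma}
\begin{proof}
Collapse the edges $0a$ and $1c$. Then collapse $bca$ through its free face $ba$, then $abc$ through $bc$, and then $cab$ through $ca$. What remains is the simplex $acb$, which proves (1). Each unordered pair of distinct vertices of $\Gamma$ occurs as the first and last vertex of one of $abc$, $bca$, $cab$. So the last claim follows from \eqref{eq:ns}. The rest is visible from the definition.
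\end{proof}

\noindent By (2) there is a map $\chi:\I\to\Delta[1]$ that sends $0$ to $0$ and all other vertices to $1$. It turns any simplicial homotopy into a homotopy parametrized by $\I$.

Simplices of $\I^n$ are determined by their sequences of vertices, and we write them as words. A simplex lies in $\partial\I^n$ when one of its coordinates is constant at an endpoint. Since $b_m\pp b_n=b_{m+n}$, the $\B$-cofibrations are closed under pushout products.

\section{Desingularization by collapsing}\label{sec:collapse}

Fjellbo \cite{Fj20b} describes $D$ by a transfinite process that makes simplices degenerate. In our situation a single step of a relative version will suffice.

\begin{definition}
Let $g:X\to Z$ be a map with $Z$ non-singular. A \textbf{move} is a pair $(\omega,k)$, where $\omega\in X_{m+1}$, $0\leq k\leq m$ and $g(\omega_k)=g(\omega_{k+1})$. It \textbf{joins} $d_k\omega$ to $d_{k+1}\omega$. The \textbf{collapse} $\cl X$ of $X$ along $g$ is the degreewise quotient of $X$ by the equivalence relation that the moves generate.
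\end{definition}

\noindent For a simplicial subset $X'\subseteq X$, the collapse $\cl{X'}$ is formed using only the moves in $X'$. The map $\cl{X'}\to\cl X$ need not be injective.

\begin{lemma}\label{lem:collapse}
\begin{enumerate}
\item The collapse $\cl X$ is a non-singular simplicial set through which $g$ factors. The class of $x$ is degenerate if and only if $g(x)$ is.
\item If $X=X'\cup X''$, then $\cl X=\cl{X'}\sqcup_{\cl{X'\cap X''}}\cl{X''}$.
\item Suppose that the simplices of $X$ are determined by their sequences of vertices. If $X$ has a vertex $z$ such that $zx$ is a simplex for all $x$, or such that $xz$ is a simplex for all $x$, then $\cl X$ is contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\omega,k)$ be a move and $\alpha:[l]\to[m]$ an operator. The operators $\delta_k\alpha$ and $\delta_{k+1}\alpha$ differ only on $\alpha^{-1}(k)$, where their values are $k+1$ and $k$. Changing these values one at a time gives a chain of moves from $(d_k\omega)\alpha$ to $(d_{k+1}\omega)\alpha$. So $\cl X$ is a simplicial set, and $g$ factors through it by \eqref{eq:ns}.

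If $g(x)$ is degenerate, then $g(x_k)=g(x_{k+1})$ for some $k$, and the move $(s_kx,k+1)$ joins $x$ to $s_kd_{k+1}x$. The converse is clear. If the class of $x$ has a repeated vertex, then so does $g(x)$, and therefore both are degenerate. This proves (1).

Statement (2) holds because every move lies in $X'$ or in $X''$. For (3), the operation $x\mapsto zx$ takes the move $(\omega,k)$ to the move $(z\omega,k+1)$. It therefore induces an extra degeneracy on $\cl X$, which is then contractible \cite[III.5.1]{GJ99}. The other case is dual.
\end{proof}

\section{On collapsing near the boundary of a cube}\label{sec:corner}

In this section we fix $n\geq1$ and a map $f:\partial\I^n\to C$ with $C$ non-singular. All collapses are taken along $f$.

\begin{definition}
A \textbf{cone with apex $y$}, where $y$ is a vertex of $\Gamma$, is a non-empty simplicial subset $X\subseteq\I$ such that $\xi y\in X$ for all $\xi\in X$.
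\end{definition}

\noindent A cone contains at most one endpoint, by Lemma~\ref{lem:interval}(2). Our aim is the following result.

\begin{proposition}\label{prop:corner}
Let $X_1,\dots,X_n$ be cones and put $L=\partial\I^n\cap(X_1\times\dots\times X_n)$. If no $X_i$ contains an endpoint, then $L$ is empty. Otherwise $\cl L$ is contractible.
\end{proposition}

We single out one coordinate, say the first, so that $\Gamma\times\partial\I^{n-1}\subseteq\partial\I^n$. Call a vertex $w$ of $\partial\I^{n-1}$ \textbf{free} if $f(a,w)=f(b,w)=f(c,w)$. By Lemma~\ref{lem:interval}(3), it is enough that two of these agree.

\begin{lemma}\label{lem:rigid}
Let $(v,w)(v',w')$ be an edge of $\Gamma\times\partial\I^{n-1}$ with $f(v,w)=f(v',w')$. Then either $w$ and $w'$ are both free, or neither is free and $v=v'$.
\end{lemma}
\begin{proof}
Suppose that $v\neq v'$. Apply \eqref{eq:ns} to the images of the $2$-simplices
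\[(v,w)(v',w)(v',w')\quad\text{and}\quad(v,w)(v,w')(v',w').\]
We get $f(v,w)=f(v',w)$ and $f(v,w')=f(v',w')$, so $w$ and $w'$ are free.

Now suppose that $v=v'$, and choose a vertex $u\neq v$ of $\Gamma$. If $w$ is free, then the outer vertices of $(u,w)(u,w')(v,w')$ have the same image. Hence $f(u,w')=f(v,w')$, and $w'$ is free. If $w'$ is free, then the same argument with $(v,w)(u,w)(u,w')$ shows that $w$ is free.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $X'\subseteq X\subseteq\Gamma$ be cones with the same apex $y$, and let $Y\subseteq\partial\I^{n-1}$ be a simplicial subset. Then $\cl{X'\times Y}\to\cl{X\times Y}$ is injective.
\end{lemma}
\begin{proof}
We define a normal form. Let $\sigma=(v_0\cdots v_m,\,w_0\cdots w_m)$ be a simplex of $X\times Y$. Put $v_k^*=v_l$, where $l\geq k$ is least such that $w_l$ is not free. If there is no such $l$, put $v_k^*=y$. Define
\[\nu(\sigma)=(v_0^*\cdots v_m^*,\,w_0\cdots w_m).\]
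The word $v_0^*\cdots v_m^*$ is obtained from $v_0\cdots v_my$ by an operator, so it is a simplex of $X$. Only vertices with $w_k$ free are altered, so $f(v_k^*,w_k)=f(v_k,w_k)$ for all $k$.

If $\sigma$ lies in $X'\times Y$, then it is equivalent to $\nu(\sigma)$ within $X'\times Y$. Indeed, replace $v_k$ by $v_k^*$ for $k=m,m-1,\dots,0$ in turn. The $k$-th replacement is the move at position $k$ in the simplex
\[(v_0\cdots v_kv_k^*\cdots v_m^*,\ w_0\cdots w_kw_k\cdots w_m)\]
of $X'\times Y$.

Next let $(\omega,k)$ be any move in $X\times Y$, with $\omega_i=(v_i,w_i)$. By Lemma~\ref{lem:rigid}, either $w_k$ and $w_{k+1}$ are both free, or neither is and $v_k=v_{k+1}$. In both cases $v_k^*=v_{k+1}^*$, and deleting one of these two vertices does not change the remaining $v_i^*$. Therefore $(\nu(\omega),k)$ is a move joining $\nu(d_k\omega)$ to $\nu(d_{k+1}\omega)$. These two simplices have the same first coordinate, and the first coordinate of $\nu(\omega)$ is a degeneracy of it.

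Finally, let $\sigma$ and $\sigma'$ be simplices of $X'\times Y$ that are connected by a chain of moves in $X\times Y$. Applying $\nu$ gives a chain of moves from $\nu(\sigma)$ to $\nu(\sigma')$. All first coordinates in this chain equal that of $\nu(\sigma)$ or a degeneracy of it, so the chain lies in $X'\times Y$. Hence $\sigma$ and $\sigma'$ are equivalent within $X'\times Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corner}]
The first claim is clear, so assume that some $X_i$ contains an endpoint. We use induction on the total number of non-degenerate simplices of the $X_i$.

Suppose first that each $X_i$ is generated by one non-degenerate simplex, with first vertex $z_i$. If $X_i$ contains an endpoint, then that endpoint is $z_i$. So $z=(z_1,\dots,z_n)$ lies in $L$, and $z\sigma\in L$ for every $\sigma\in L$. Lemma~\ref{lem:collapse}(3) applies.

Otherwise we may assume that $X_1$ is not generated by one simplex. Let $y$ be its apex, and write $X_1=X'\cup X''$ as follows. If $X_1$ contains an endpoint $e$, let $X'$ be generated by the edge $ey$ and let $X''=X_1\cap\Gamma$. If not, let $X'$ be generated by one maximal non-degenerate simplex and $X''$ by the others. Every maximal non-degenerate simplex of $X_1$ ends in $y$. So in both cases $X'$, $X''$ and $X'\cap X''$ are strictly smaller cones with apex $y$, and $X''\subseteq\Gamma$.

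Let $L'$ and $L''$ be obtained from $L$ by replacing $X_1$ with $X'$ and $X''$. With $Y=\partial\I^{n-1}\cap(X_2\times\dots\times X_n)$ we have
\[L=L'\cup L'',\qquad L''=X''\times Y,\qquad L'\cap L''=(X'\cap X'')\times Y.\]
If none of $X_2,\dots,X_n$ contains an endpoint, then $Y$ is empty, so $L=L'$ and we are done by induction. Otherwise $\cl{L'}$, $\cl{L''}$ and $\cl{L'\cap L''}$ are contractible by induction. The map $\cl{L'\cap L''}\to\cl{L''}$ is injective by Lemma~\ref{lem:injective}. Thus Lemma~\ref{lem:collapse}(2) exhibits $\cl L$ as a homotopy pushout of contractible simplicial sets.
\end{proof}

\section{Properties of tame maps}\label{sec:tame}

The next definition isolates the property that Fjellbo proves for Str\o m maps \cite[\S6]{Fj20}. It is a variant of the familiar notion of flat map, or $h$-cofibration.

\begin{definition}
A monomorphism $A\to B$ of simplicial sets is \textbf{tame} if, for every map $A\to C$ with $C$ non-singular, the map $C\to D(B\sqcup_AC)$ is a monomorphism and $\eta:B\sqcup_AC\to D(B\sqcup_AC)$ is a weak equivalence.
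\end{definition}

\begin{proposition}\label{prop:cube}
The maps $b_n:\partial\I^n\to\I^n$ are tame.
\end{proposition}
\begin{proof}
The case $n=0$ is trivial. Let $n\geq1$, let $f:\partial\I^n\to C$ be a map with $C$ non-singular, and put $Y=\I^n\sqcup_{\partial\I^n}C$.

By Lemma~\ref{lem:interval}(2), a simplex of $\I^n$ that is not in $\partial\I^n$ is uniquely a word $\sigma\tau$, where $\tau$ is a simplex of $\Gamma^n$ and $\sigma$ is empty or a simplex of $\partial\I^n$. For a simplex $\tau$ of $\Gamma^n$ put
\[L_\tau=\{\sigma\in\partial\I^n\mid\sigma\tau\in\I^n\}.\]
This simplicial set does not change when $\tau$ is replaced by a degeneracy of $\tau$. If $\tau^i$ is the $i$-th coordinate of $\tau$, then $X_i=\{\xi\in\I\mid\xi\tau^i\in\I\}$ is a cone whose apex is the first vertex of $\tau^i$. Moreover $L_\tau=\partial\I^n\cap(X_1\times\dots\times X_n)$. Apply Proposition~\ref{prop:corner} to $f$, and also to the identity of $\partial\I^n$, along which nothing is collapsed. We find that $L_\tau$ and $\cl{L_\tau}$ are both empty or both contractible. So $L_\tau\to\cl{L_\tau}$ is a weak equivalence.

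Next we identify $DY$. Sending $\sigma\tau$ to $f(\sigma)*\tau$ defines a map $g$ from $Y$ to the non-singular join $C*\Gamma^n$, and $g$ is bijective on vertices. Thus the moves along $g$ are given by the simplices of $Y$ with two equal adjacent vertices. By \eqref{eq:ns}, every map from $Y$ to a non-singular simplicial set factors through the collapse along $g$. That collapse is non-singular, so it is $DY$.

A move in $C$ joins a simplex to itself, and so does a move within the part $\tau$ of a word $\sigma\tau$. The remaining moves take place within $\sigma$, and they are the moves of $L_\tau$ along $f$. Consequently the simplices of $DY$ are those of $C$, those of $\Gamma^n$, and the pairs $[\sigma]\tau$ with $[\sigma]\in\cl{L_\tau}$. In particular $C\to DY$ is injective.

Filter $Y$ and $DY$ by the preimages of $C*\mathrm{sk}_m\Gamma^n$, beginning with $C$ for $m=-1$. The $m$-th stage of $Y$ is obtained from the previous one by attaching $L_\tau*\Delta[m]$ along $L_\tau*\partial\Delta[m]$, for every non-degenerate $m$-simplex $\tau$ of $\Gamma^n$. The same is true of $DY$, with $\cl{L_\tau}$ in place of $L_\tau$. Joins preserve weak equivalences, so induction and the gluing lemma show that $Y\to DY$ is a weak equivalence.
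\end{proof}

\begin{lemma}\label{lem:closure}
Tame maps are closed under cobase change, transfinite composition and retracts in $sSet$. If $A\to B$ is tame and $A$ is non-singular, then $A\to DB$ is tame.
\end{lemma}
\begin{proof}
Closure under cobase change is immediate. If $i$ is a retract of $i'$, then the two maps to be tested for $i$ are retracts of corresponding maps for $i'$.

Let $A\to B\to B'$ be tame maps, let $A\to C$ be given, and put $C'=D(B\sqcup_AC)$. The unit of $B'\sqcup_AC$ factors as
\[B'\sqcup_AC\to B'\sqcup_BC'\to D(B'\sqcup_BC')=D(B'\sqcup_AC).\]
The first map is a cobase change of the weak equivalence $B\sqcup_AC\to C'$ along a monomorphism. The second is a weak equivalence because $B\to B'$ is tame. Also $C\to C'\to D(B'\sqcup_BC')$ is injective. So the composite is tame. Limit stages follow because $UD$ preserves filtered colimits.

For the last claim, the case $C=A$ shows that $A\to DB$ is injective and that $B\to DB$ is a weak equivalence. For general $C$, the map $B\sqcup_AC\to DB\sqcup_AC$ is then a weak equivalence by the gluing lemma, and $D$ takes it to an isomorphism. The claim follows by two-out-of-three.
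\end{proof}

\noindent Thus all $\B$-cofibrations in $sSet$ are tame. We record what this gives in $nsSet$.

\begin{lemma}\label{lem:formal}
Let $\mathcal K$ be a set of $\B$-cofibrations in $sSet$.
\begin{enumerate}
\item The $D\mathcal K$-cofibrations in $nsSet$ are tame, and cobase change in $nsSet$ along them preserves weak equivalences.
\item If $\mathcal K$ consists of weak equivalences, then so does the class of $D\mathcal K$-cofibrations.
\item If $i$ and $j$ are monomorphisms in $nsSet$ and one of them is a weak equivalence, then their pushout product in $nsSet$ is a weak equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
For $A\to B$ in $\mathcal K$, a cobase change of $DA\to DB$ in $nsSet$ has the form
\[C\to B\sqcup_AC\xrightarrow{\ \eta\ }D(B\sqcup_AC).\]
This composite is tame by Lemma~\ref{lem:closure}. It is a weak equivalence if $A\to B$ is, because $\eta$ is one. Transfinite compositions are computed in $sSet$, so (2) and the first half of (1) follow. A pushout in $nsSet$ along a tame map is weakly equivalent to the pushout in $sSet$, and $sSet$ is left proper. This gives the second half of (1).

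In (3), the source of the pushout product in $sSet$ is a simplicial subset of its non-singular target. So the pushout products in the two categories agree, and $sSet$ is a cartesian model category.
\end{proof}

\section{A replacement for the double subdivision}\label{sec:Q}

We want a cosimplicial object, built from the cells $\I^n$, in which a product of two terms is a retract of a third. The retraction will come from the projections $S\leftarrow S\times T\to T$. These cannot in general both preserve a linear order on $S\times T$, so we work with all maps of finite sets.

Let $Fin$ be a small model of the category of non-empty finite sets, and let $*$ be a one-point set. For $S$ in $Fin$, let $P(S)$ be the nerve of the poset of non-empty subsets of $S$. Taking images makes $P$ a functor $Fin\to sSet$, with $P([n])=Sd\,\Delta[n]$. Write $h^R=Fin(R,-)$, and regard sets as discrete simplicial sets. Call a subfunctor $K\subseteq h^R$ \textbf{admissible} if it contains all constant maps.

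In the category of functors $Fin\to sSet$, consider the maps
\begin{equation}\label{eq:gen}
(K\times\I^n)\cup(h^R\times\partial\I^n)\longrightarrow h^R\times\I^n
\end{equation}
for all $R$, all admissible $K\subseteq h^R$ and all $n\geq0$. Apply the small object argument for these maps to the inclusion of singletons $h^*\to P$. We obtain a factorization
\[h^*\longrightarrow Q\xrightarrow{\ \pi\ }P\]
into a relative cell complex and a map with the right lifting property. For any functor $X:Fin\to sSet$, put $\partial X(S)=\colim_{\emptyset\neq\sigma\subsetneq S}X(\sigma)$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item We have $Q(*)=\Delta[0]$, and each map $\partial Q(S)\to Q(S)$ is a $\B$-cofibration.
\item Each map $\pi:Q(S)\to P(S)$ is $\B$-injective, and so is each map
\[\theta_{S,T}:Q(S\times T)\to\bigl(Q(S)\times Q(T)\bigr)\times_{P(S)\times P(T)}P(S\times T).\]
\item There is a homotopy $Q(S)\times\I\to Q(S)$ from the identity to a constant map.
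\end{enumerate}
\end{lemma}
\begin{proof}
(1) The maps \eqref{eq:gen} are isomorphisms at $*$, so $Q(*)=\Delta[0]$. This settles the case $|S|=1$.

Let $|S|\geq2$, and let $K$ be any subfunctor of $h^R$. An element of $K(S)$ with image $\sigma$ comes from $K(\sigma)$, as one sees by composing with a retraction $S\to\sigma$. Hence $\partial K(S)$ is the set of non-surjective maps in $K(S)$. It follows that for a map $A\to B$ of the form \eqref{eq:gen}, the relative latching map
\[A(S)\sqcup_{\partial A(S)}\partial B(S)\to B(S)\]
is a coproduct of copies of $b_n$, indexed by the surjections $R\to S$ outside $K(S)$. As in any Reedy argument, the relative latching map of a relative cell complex is a transfinite composite of cobase changes of the relative latching maps of its cells. Since $\partial h^*(S)=h^*(S)$, the relative latching map of $h^*\to Q$ is $\partial Q(S)\to Q(S)$. This proves (1).

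(2) Take $R=S$ and let $K\cong h^*$ consist of the constant maps. As $Q(*)=P(*)=\Delta[0]$, the lifting property against \eqref{eq:gen} says that $Q(S)\to P(S)$ is $\B$-injective. Next take $R=S\times T$, and let $K$ consist of the maps that factor through one of the two projections. A map that factors through both is constant, so $K\cong h^S\sqcup_{h^*}h^T$. The lifting property now says that $\theta_{S,T}$ is $\B$-injective.

(3) The poset of non-empty subsets of $S$ has a largest element. Using $\chi$, we get a homotopy $P(S)\times\I\to P(S)$ from the identity to the constant map at the vertex $S$. By (2) there is a vertex $q$ of $Q(S)$ over $S$. By (1) and induction over the subsets of $S$, the map $\emptyset\to Q(S)$ is a $\B$-cofibration. Hence so is $Q(S)\times\partial\I\to Q(S)\times\I$. We can therefore lift the homotopy along $\pi$, with the identity and the constant map at $q$ prescribed at its ends.
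\end{proof}

Restrict $Q$ to $\Delta$ and extend it by colimits to a functor $Q:sSet\to sSet$. Its right adjoint is given by $(EX)_n=sSet(Q\Delta[n],X)$. If $M$ is a simplicial subset of $\Delta[n]$, then $QM$ is the colimit of $Q(\rho)$ over the faces $\rho\subseteq[n]$ of $M$. In particular $Q\partial\Delta[n]=\partial Q([n])$, so $Q$ takes monomorphisms to $\B$-cofibrations. The map $\pi$ and the last vertex map give natural maps $QX\to Sd\,X\to X$. Let $e:X\to EX$ be adjoint to their composite.

\begin{proposition}\label{prop:QE}
For every simplicial set $X$, the maps $QX\to Sd\,X\to X$, $e:X\to EX$ and $QX\to DQX$ are weak equivalences.
\end{proposition}
\begin{proof}
The first two maps are weak equivalences for $X=\Delta[n]$, by Lemma~\ref{lem:Q}(3). All three functors preserve colimits and monomorphisms, so the general case follows by induction over skeleta. The map $QX\to DQX$ is a weak equivalence because $\emptyset\to QX$ is tame.

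For $e$ we adapt the standard proof for Kan's functor $Ex$ \cite[III.4.6]{GJ99}. Consider the square of bisimplicial sets that in bidegree $(m,n)$ is
\[\xymatrix{
X_n \ar[r] \ar[d]_e & sSet(\Delta[m]\times\Delta[n],X) \ar[d] \\
(EX)_n \ar[r] & sSet(\Delta[m]\times Q\Delta[n],X).
}\]
For fixed $m$, the upper map is the simplicial homotopy equivalence $X\to X^{\Delta[m]}$, and the lower map is its image under $E$. The functor $E$ preserves simplicial homotopies, because it preserves products and receives the map $e:\Delta[1]\to E\Delta[1]$. So both horizontal maps are weak equivalences on diagonals.

For fixed $n$, the right hand map is $X^{\Delta[n]}\to X^{Q\Delta[n]}$. By Lemma~\ref{lem:Q}(3), the map $X\to X^{Q\Delta[n]}$ has an inverse up to a homotopy parametrized by the connected simplicial set $\I$. It is therefore a weak equivalence, and so is the right hand map. Passing to diagonals shows that $e$ is a weak equivalence.
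\end{proof}

\begin{proposition}\label{prop:retract}
The pushout product of $Q\partial\Delta[m]\to Q\Delta[m]$ and $Q\partial\Delta[n]\to Q\Delta[n]$ is a retract of the image under $Q$ of a monomorphism.
\end{proposition}
\begin{proof}
Put $S=[m]$ and $T=[n]$, and let $\sigma\subseteq S$ and $\tau\subseteq T$ range over the non-empty subsets. The projections give maps
\[r_{\sigma,\tau}:Q(\sigma\times\tau)\to Q(\sigma)\times Q(\tau).\]
The corresponding map for $P$ has the section $(\alpha,\beta)\mapsto\alpha\times\beta$, which is compatible with inclusions. Together with the identity, this section gives a compatible family of maps $t_{\sigma,\tau}$ from $Q(\sigma)\times Q(\tau)$ to the target of $\theta_{\sigma,\tau}$.

We lift this family along the maps $\theta_{\sigma,\tau}$ by induction on $(\sigma,\tau)$. The lifts for all smaller pairs assemble to a map on the source of the pushout product of $\partial Q(\sigma)\to Q(\sigma)$ and $\partial Q(\tau)\to Q(\tau)$. That pushout product is a $\B$-cofibration, and $\theta_{\sigma,\tau}$ is $\B$-injective, so the lift extends. We obtain sections $s_{\sigma,\tau}$ of $r_{\sigma,\tau}$ that are compatible with inclusions.

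Choose a linear order on $S\times T$, identifying it with some $[N]$. Let $M\subseteq\Delta[N]$ consist of the faces $\rho\subseteq S\times T$ for which $pr_1(\rho)\neq S$ or $pr_2(\rho)\neq T$. Then $QM$ is the union of the corresponding $Q(\rho)$ inside $Q(S\times T)$. The source of our pushout product is the union $Z$ of the $Q(\sigma)\times Q(\tau)$ with $(\sigma,\tau)\neq(S,T)$. The map $s_{S,T}$ takes $Z$ into $QM$. The map $r_{S,T}$ takes $Q(\rho)$ into $Q(pr_1\rho)\times Q(pr_2\rho)$, and so takes $QM$ into $Z$. Thus the pushout product is a retract of $QM\to Q\Delta[N]$.
\end{proof}

\section{Lifting conditions and the pushout product axiom}\label{sec:lifting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:QE}, the functor $E$ preserves and reflects weak equivalences, and the maps $Q\Lambda^k[n]\to Q\Delta[n]$ are weak equivalences. These maps are also $\B$-cofibrations. Lemma~\ref{lem:formal}(2) therefore verifies the hypothesis of the lifting theorem for $(DQ,EU)$. We obtain a cofibrantly generated model structure whose weak equivalences and fibrations are created by $EU$, and its weak equivalences are the weak homotopy equivalences.

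This model structure is left proper by Lemma~\ref{lem:formal}(1). It is right proper because $sSet$ is, and because $EU$ preserves pullbacks.

The terminal object $\Delta[0]=DQ\Delta[0]$ is cofibrant. Since $D$ preserves pushout products, Proposition~\ref{prop:retract} shows that a pushout product of two generating cofibrations is a cofibration. Hence all cofibrations are closed under pushout products. They are monomorphisms by Lemma~\ref{lem:formal}(1), so Lemma~\ref{lem:formal}(3) completes the proof that the structure is cartesian.

The unit of $(DQ,EU)$ is the composite $K\to EQK\to EUDQK$. The first map is a weak equivalence, since its composite with the weak equivalence $EQK\to EK$ is $e$. The second is a weak equivalence by Proposition~\ref{prop:QE}. As $EU$ preserves and reflects weak equivalences, a map $DQK\to Z$ is a weak equivalence exactly when its adjoint is. So $(DQ,EU)$ is a Quillen equivalence. Finally, the natural weak equivalences $K\leftarrow QK\to DQK$ show that $DQ(K\times L)\to DQK\times DQL$ is a weak equivalence.
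\end{proof}

\noindent In particular, $U$ induces an equivalence between the localizations of $nsSet$ and $sSet$ at the weak equivalences.

\section{A finitely generated model structure}\label{sec:finite}

The right adjoint of $F$ is given by $(GX)_n=sSet(\I^n,X)$. Up to isomorphism, $F$ takes the boundary inclusions to $\B$ and the open box inclusions to $\Op$. So $p$ is $\Op$-injective if and only if $Gp$ is a fibration, and $\B$-injective if and only if $Gp$ is a trivial fibration. We do not claim that $G$ preserves all weak equivalences. The following weaker statement is enough.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item If $Gp$ is a weak equivalence, then so is $p$.
\item If $Z\to\Delta[0]$ is $\Op$-injective, then $Z$ is weakly contractible if and only if $GZ$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
A homotopy $X\times\I\to Y$ induces a cubical homotopy $GX\otimes\square^1\to GY$. Using $\chi$, we conclude that $G$ takes simplicial homotopy equivalences to weak equivalences. In particular $GX\to G(X^{\Delta[m]})$ is a weak equivalence for every $X$.

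Let $H(X)$ be the Bousfield--Kan homotopy colimit of the diagram $\square^n\mapsto X^{\I^n}$ over $\square^{op}$. It is the diagonal of the bisimplicial set whose $m$-th term is the nerve of the category of elements of $G(X^{\Delta[m]})$. So $H(X)$ receives a natural weak equivalence from the nerve of the category of elements of $GX$.

The nerve $N$ of $\square^{op}$ is contractible, because $\square$ has a terminal object. The constant maps $X\to X^{\I^n}$ give a natural map $X\times N\to H(X)$, which is a weak equivalence whenever they all are. This is the case for Kan complexes, since $\I^n$ is contractible. Hence the composite
\[X\times N\to H(X)\to H(Ex^\infty X)\]
is a weak equivalence for every $X$. In the homotopy category, $p$ is therefore a retract of $H(p)$. This proves (1).

For (2), the pushout product of a vertex $\square^0\to\square^n$ with a boundary inclusion is a trivial cofibration of cubical sets, and $GZ$ is fibrant. By adjunction, the evaluation $Z^{\I^n}\to Z$ at that vertex is $\B$-injective. It is thus a weak equivalence by (1), and so is its section $Z\to Z^{\I^n}$. Hence $Z\times N\to H(Z)$ is a weak equivalence.
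\end{proof}

\begin{proposition}\label{prop:sharp}
An $\Op$-injective map $p:X\to Y$ of simplicial sets is sharp. It is a weak equivalence if and only if it is $\B$-injective.
\end{proposition}
\begin{proof}
Consider maps $\Delta[m]\to\Delta[n]\to Y$. The cubical sets $G\Delta[m]$ and $G\Delta[n]$ are weakly contractible by the first paragraph of the previous proof. Since $G$ preserves pullbacks, $Gp$ is a fibration and $cSet$ is right proper, the map
\[G(\Delta[m]\times_YX)\to G(\Delta[n]\times_YX)\]
is a weak equivalence. By Lemma~\ref{lem:G}(1) and Rezk's criterion, $p$ is sharp.

It follows that $p$ is a weak equivalence if and only if its fiber $X_y$ over each vertex $y$ is weakly contractible. By Lemma~\ref{lem:G}(2), this holds if and only if each $G(X_y)$ is weakly contractible. These are the fibers of the fibration $Gp$, and hence its homotopy fibers. As $cSet$ is Quillen equivalent to $sSet$, they are all weakly contractible exactly when $Gp$ is a trivial fibration.
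\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The inclusion $\{e\}\to\I$ is a cobase change of $b_0$ followed by $b_1$. So each map in $\Op$ is a cobase change of some $b_n$ followed by $b_{n+1}$, both in $sSet$ and in $nsSet$. It is also a weak equivalence, since $\I$ is contractible. By Lemma~\ref{lem:formal}(2), the relative $\Op$-cell complexes in $nsSet$ are $\B$-cofibrations and weak equivalences. By Proposition~\ref{prop:sharp}, the $\B$-injective maps are exactly the $\Op$-injective weak equivalences. The recognition theorem gives the model structure, and its fibrations are as stated.

It is left proper by Lemma~\ref{lem:formal}(1), and right proper because its fibrations are sharp. It is cartesian by Lemma~\ref{lem:formal}(3) and the identity $b_m\pp b_n=b_{m+n}$.

The functor $DF$ is strong monoidal because $D$ preserves products, and it is left Quillen by the choice of generators. The map $\chi$ induces a natural map $FK\to TK$. This is a weak equivalence on cubes, and so for every $K$ by induction over skeleta. The map $FK\to DFK$ is a weak equivalence because $\emptyset\to FK$ is tame. Thus $UDF$ is naturally weakly equivalent to $T$. Both $T$ and $U$ induce equivalences of homotopy categories, so $DF$ does too.
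\end{proof}

\noindent The generating cofibrations of Theorem~\ref{thm:main} are cofibrations in the sense of Theorem~\ref{thm:finite}. So the identity is a left Quillen equivalence from the first model structure to the second.

\section{Constraints on cartesian model structures}\label{sec:sharp}

Recall that the monoid axiom \cite{SS00} requires, in particular, that every cobase change of $X\times i$ be a weak equivalence, for all objects $X$ and all trivial cofibrations $i$. Let $j$ denote the inclusion $\{0\}\to\Delta[1]$. Let $\Lambda$ be the poset $\{x<m>y\}$. We identify posets with their nerves, so that $\Lambda\cong\Lambda^2[2]$.

\begin{lemma}\label{lem:circle}
The map $\Lambda\times\Lambda\times(j\pp j)$ has a cobase change in $nsSet$ that is not a weak equivalence.
\end{lemma}
\begin{proof}
The map is the inclusion of $A=\Lambda\times\Lambda\times\{00,10,01\}$ into $B=\Lambda\times\Lambda\times[1]^2$. Consider the subposet
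\[N=\{xm,ym\}\times\{00\}\ \cup\ \{xm,xx,mx,yx,ym\}\times\{10\}\ \cup\ \{xm,xy,my,yy,ym\}\times\{01\}\]
of $A$. Its nerve is a circle with twelve edges, each of which is a covering relation in $A$. So $N$ is convex, and identifying it to a point yields a poset $A/N$ in which nothing else is identified. Moreover $N$ has no upper bound in $A$, since it involves $10$ and $01$. It has no lower bound, since it involves $xx$ and $yy$. By convexity, no element outside $N$ is comparable with every element of $N$.

Let $\cl A$ be the collapse along $A\to A/N$. We compute its Euler characteristic. For possibly empty chains $\alpha$ and $\beta$ in $A\setminus N$, put $N_{\alpha,\beta}=\{u\in N\mid\alpha<u<\beta\}$. The chains of $A$ that meet $N$ are the concatenations $\alpha\gamma\beta$ with $\gamma$ a non-empty chain in $N_{\alpha,\beta}$. For given $\alpha$ and $\beta$, they contribute $(-1)^{\#\alpha+\#\beta}$ times the Euler characteristic of $N_{\alpha,\beta}$ to that of $A$.

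By Lemma~\ref{lem:collapse}(1), these chains are replaced in $\cl A$ by one non-degenerate simplex of dimension $\#\alpha+\#\beta$ for each component of $N_{\alpha,\beta}$. Chains that avoid $N$ are unaffected. Unless $\alpha$ and $\beta$ are both empty, $N_{\alpha,\beta}$ is a proper subposet of $N$ and hence a disjoint union of paths, so the two contributions agree. If both are empty, the contribution rises from $0$ to $1$. Since $A$ is contractible, $\cl A$ has Euler characteristic $2$.

Put $R=D(B\sqcup_A\cl A)$, and let $\cl B$ be the collapse along $B\to R$. Every move in $A$ is a move in $B$, so $\cl A\to R$ factors through $\cl B$. As $B$ has a largest element, $\cl B$ is contractible by Lemma~\ref{lem:collapse}(3). Since $\cl A$ is not contractible, $\cl A\to R$ is not a weak equivalence.
\end{proof}

\begin{lemma}\label{lem:j}
In a model structure as in Theorem~\ref{thm:sharp}, one of the inclusions $\{0\}\to\Delta[1]$ and $\{1\}\to\Delta[1]$ is a cofibration.
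\end{lemma}
\begin{proof}
Factor $j$ as a cofibration $\{*\}\to X$ followed by a trivial fibration $X\to\Delta[1]$. Then $X$ is connected, and it has a vertex over $1$ because $\Delta[0]$ is cofibrant. Let $S$ be the set of vertices of $X$ that have directed paths both to and from $*$. It lies over $0$, so some edge joins a vertex $s\in S$ and a vertex $u\notin S$.

Suppose that this edge goes from $s$ to $u$. Then $u$ has a directed path from $*$ and none to $*$. Let $\varphi:X\to\Delta[1]$ send the vertices that have a directed path to $*$ to $0$, and the others to $1$. The pushout product $X\vee X\to X\times X$ is a cofibration, and hence so is its cobase change
\[\Delta[0]\to R=D\bigl((X\times X)/(X\vee X)\bigr).\]
The map $(v,w)\mapsto\min(\varphi(v),\varphi(w))$ induces a map $R\to\Delta[1]$ that takes the base point to $0$.

We claim that $(v,w)$ becomes the base point of $R$ whenever $v$ has a directed path to $*$ and $w$ has one from $*$. This is clear if $v$ or $w$ is $*$. Otherwise choose edges $v\to v'$ and $w'\to w$ along shortest such paths. There is a $2$-simplex with vertices $(v,w')$, $(v,w)$, $(v',w)$. Its outer vertices become the base point by induction on the total length of the paths, and so does the middle one by \eqref{eq:ns}.

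Thus the edge $(s,u)\to(u,u)$ gives a section $\Delta[1]\to R$ that takes $0$ to the base point. So $j$ is a retract of a cofibration. If instead the edge goes from $u$ to $s$, then the same argument with all directions reversed shows that $\{1\}\to\Delta[1]$ is a cofibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $j$ is a cofibration. Then $j\pp j$ is a trivial cofibration. By Lemma~\ref{lem:circle}, the monoid axiom fails. Moreover $\Lambda$ is not cofibrant, since otherwise $\Lambda\times\Lambda\times(j\pp j)$ would be a trivial cofibration. The automorphism $X\mapsto X^{op}$ of $nsSet$ preserves weak equivalences and products. It interchanges the two vertex inclusions of $\Delta[1]$, and also the two horns in (2). So (2) and (3) follow from Lemma~\ref{lem:j}.

For (1), it suffices to show that $j$ is a cofibration and $\Lambda$ is cofibrant whenever $DSd^k$ is left Quillen. This is clear for $k=0$. For $k\geq1$, the simplicial set $Sd^k\Delta[1]$ is a zigzag that begins $0\to\bullet\leftarrow\bullet$. Hence $j$ is a retract of $DSd^k(j)$, and $\Lambda$ is a retract of $DSd^k\Delta[1]$.
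\end{proof}

\end{document}
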